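\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\enc}{\operatorname{enc}}
\newcommand{\enca}{\operatorname{enca}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\priv}{\operatorname{priv}}
\newcommand{\dk}{\operatorname{dk}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Vis}{\operatorname{Vis}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Obt}{\operatorname{Obt}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\hid}{\mathsf{hid}}
\newcommand{\Key}{\mathsf{Key}}
\newcommand{\Msg}{\mathsf{Msg}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
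\newcommand{\sub}{\le_{st}}

\title{Deciding key cycles for arbitrary deducibility constraints with negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comon-Lundh, Cortier and Z\u{a}linescu proved that detecting key cycles is NP-complete for a bounded number of sessions. Their theorem concerns atomic symmetric keys and positive deducibility constraints that satisfy monotonicity and variable origination. We remove these hypotheses. We consider arbitrary Boolean combinations of Dolev--Yao deducibility constraints and equations, together with any number of positive key cycle conditions on symmetric and private keys.

When keys may be composed, satisfiability is NP-complete. In particular, so is the existential theory of Dolev--Yao deducibility. When symmetric keys must be atomic, the problem is NP-complete if secrecy and cycles refer to a bounded number of knowledge sets, and PSPACE-complete in general. Negated key cycle conditions make the problem PSPACE-hard even with composed keys, and one block of universal quantifiers makes it undecidable.
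\end{abstract}

\section{Introduction}

When the number of sessions is bounded, the executions of a cryptographic protocol are usually described by deducibility constraints~\cite{MS01}. A constraint $T\Vdash u$ asks for a substitution under which the intruder can compute the message $u$ from the set of messages $T$. Finding an attack on secrecy in this setting is NP-complete~\cite{RT03}. Comon-Lundh, Cortier and Z\u{a}linescu~\cite{CCZ} obtained the same bound for a property that depends on the structure of messages: the existence of a \emph{key cycle}, such as $\enc(k,k)$. Such cycles have to be excluded before computational soundness results like that of~\cite{AR02} can be applied.

\paragraph{Beyond well-formed constraint systems.}
The theorem of~\cite{CCZ} deals with cycles on atomic symmetric keys, in a set of messages that contains the whole intruder knowledge. Its constraints are positive and \emph{well formed}: the left-hand sides increase (monotonicity), and each variable first occurs in a right-hand side (origination). Well-formedness fails when there are several intruders who do not communicate~\cite{ACRTgen}. Negative constraints $T\nVdash u$ are needed to express non-disclosure policies~\cite{ACRTneg}. Key cycles are themselves partly negative, since only cycles on non-deducible keys count.

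\paragraph{Related work.}
These two extensions have been studied separately, and without key cycles. Mazar\'e~\cite{Mazare} decided positive constraints that are not well formed, for atomic keys. Avanesov, Chevalier, Rusinowitch and Turuani~\cite{ACRTgen} proved that this problem is in NP for composed symmetric keys, even with a set constructor. They also showed that it is undecidable for general subterm theories. In~\cite{ACRTneg}, the same authors decided constraints with negation for all subterm deduction systems, assuming monotonicity and origination. To our knowledge, decidability was not known for Dolev--Yao constraints that have negation and are not well formed. Nor was it known for key cycles without well-formedness.

The method of~\cite{ACRTgen} replaces the value of a variable, in essence, by a set of instances of subterms of the input. This removes encryptions, so it gives more knowledge to every intruder and does not preserve negative constraints. The procedures of~\cite{CCZ,ACRTneg} use the fact that the intruder has built herself every encryption that does not come from the input. With several intruders, one of them may build a ciphertext that a second must open and a third must not.

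\paragraph{Deciding key cycles for arbitrary constraints.}
We decide arbitrary Boolean combinations of deducibility constraints and equations, with positive occurrences of the three kinds of conditions of~\cite{CCZ}: strict cycles, non-strict cycles, and violations of a key ordering. These conditions are extended to private keys and composed keys. With composed keys the problem is NP-complete. With atomic symmetric keys it is PSPACE-complete, and it is NP-complete when the number of knowledge sets used negatively is bounded. In both cases, the key cycle problem itself remains NP-complete for arbitrary sets of deducibility constraints.

As in~\cite{RT03,ACRTgen}, we transform any solution into a simple one that keeps the instances of the subterms of the input. The new ingredient is a symbolic secret sharing. A secret is encrypted under hashes of itself, as in convergent encryption~\cite{Douceur}, with one hash for each party that must not learn it. Each hash has to be kept from a single party, and one layer of encryption is enough for that. Nested encryptions can thus be flattened. Hashes cannot serve as atomic keys, which explains the difference between the two models.

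\paragraph{Outline of the paper.}
Section~\ref{sec:messages} recalls the Dolev--Yao model. Section~\ref{sec:formulas} defines our formulas and states the results. The transformation of solutions and the NP bounds are in Section~\ref{sec:compress}. Section~\ref{sec:pspace} gives a polynomial space procedure for atomic keys, and Section~\ref{sec:lower} contains the remaining lower bounds. Open questions are listed in Section~\ref{sec:conclusion}.

\section{Messages and intruder capabilities}\label{sec:messages}

\subsection{Syntax}
We use the signature of~\cite{CCZ}. Terms are built from names and variables with the binary symbols $\langle\,\rangle$, $\enc$, $\enca$, $\sign$ (pairing, symmetric encryption, asymmetric encryption, signature) and the unary symbol $\priv$ (private key). All terms have sort $\Msg$. A subsort $\Key$ contains only names and variables. There are infinitely many names in $\Key$ and infinitely many outside it.

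In the \emph{composed model}, the arguments of all symbols are arbitrary. In the \emph{atomic model}, which is that of~\cite[Section~5]{CCZ}, the second argument of $\enc$ must have sort $\Key$. Terms and substitutions are always well sorted. Terms are represented as DAGs. We write $u\sub v$ if $u$ is a subterm of $v$, possibly $v$ itself.

A \emph{ciphertext} is a term $c=f(u,k)$ with $f\in\{\enc,\enca\}$. Its \emph{plaintext} is $u$ and its \emph{encryption key} is $k$. Its \emph{decryption key} $\dk(c)$ is $k$ if $f=\enc$, and $\priv(k)$ if $f=\enca$. A set of terms is \emph{saturated} if it is closed under subterms and under $\dk$.

\subsection{Intruder capabilities}
The \emph{composition} rules are $u,v\vdash f(u,v)$ for the four binary symbols $f$. The \emph{decomposition} rules are
\[
\pair uv\vdash u,\qquad \pair uv\vdash v,\qquad
\enc(u,k),k\vdash u,\qquad \enca(u,k),\priv(k)\vdash u,
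\]
and optionally $\sign(u,k)\vdash u$. All results hold with or without this last rule. The \emph{principal term} of a rule is the term that is composed or decomposed. A set is \emph{closed} if it is closed under all rules. The least closed set containing $T$ is $\Der(T)$, and $T\vdash u$ means $u\in\Der(T)$.

We write $v\to u$ if some decomposition has principal term $v$ and conclusion $u$, and $u\sqsubseteq v$ if $v\to^*u$. The set $\Vis(L,K)$ of terms \emph{visible in $L$ with keys $K$} consists of the terms reachable from $L$ by zero or more $\to$-steps, where a step may leave a ciphertext $c$ only if $\dk(c)\in K$. It is monotone in $L$ and $K$. If $K$ is closed and contains $L$, then $\Vis(L,K)\subseteq K$.

For $Z=\emptyset$, the next lemma is the usual normal form of deductions.

\begin{lemma}\label{lem:normal}
Let $K=\Der(L\cup Z)$ and $V=\Vis(L,K)$, and assume $Z\subseteq V$. Then $K$ is the closure of $V$ under composition. In particular, the names and the terms $\priv(t)$ that belong to $K$ belong to $V$.
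\end{lemma}
\begin{proof}
Let $W$ be this closure, so that $L\cup Z\subseteq W\subseteq K$. Consider a decomposition with premises in $W$. If its principal term is in $V$, so is its conclusion, since the key, if any, is in $K$. Otherwise the principal term is composed from elements of $W$, and the conclusion is one of them. Hence $W$ is closed and $W=K$.
\end{proof}

\section{Constraints and security properties}\label{sec:formulas}

\subsection{Key cycles and key orderings}
Let $L$ be a finite set of ground terms and let $\rho\in\{\sqsubseteq,\sub\}$. A term is \emph{hidden} if it is not in $\Der(L)$. We say that $k$ \emph{encrypts} $k'$ in $L$ if there are a term $t\in L$ and a ciphertext $c\mathrel\rho t$, with plaintext $u$, such that $\dk(c)=k$ and $k'\mathrel\rho u$.

\begin{definition}\label{def:cycles}
The \emph{cycle predicates} are the following.
\begin{itemize}
\item $P^\rho_{skc}(L)$ (strict key cycle): the relation ``encrypts'' has a cycle of hidden terms.
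\item $P_{kc}(L)$ (key cycle): there is a set $Z$ that contains a hidden term and satisfies $Z\subseteq\Vis(L,\Der(L\cup Z))$.
\item $\overline P^\rho_\prec(L)$ (ordering violation), where $\prec$ is a strict order on a finite set of ground terms: there are hidden terms $k,k'$ such that $k$ encrypts $k'$, and $k'=k$ or $k'\prec k$.
\end{itemize}
\end{definition}

The form of $P_{kc}$ follows the coinductive view of Micciancio~\cite{Mic10}: the terms of $Z$ could be read in $L$ by someone who knew them already. For instance, $P_{kc}$ holds on $\{b,\enc(a,\pair ab)\}$ and on $\{\enca(\priv(a),a)\}$.

\begin{remark}
On messages built with pairing and symmetric encryption under atomic keys, these are the notions of~\cite[Section~5]{CCZ}, where it is shown that they can be evaluated on $L$ rather than on $\Der(L)$. Only $P_{kc}$, which goes back to Laud~\cite{Laud}, needs a comment. In~\cite{CCZ}, $L$ is acyclic if the hidden keys can be ordered so that each occurrence of one of them, other than as an encryption key, is encrypted under a smaller one. By Lemma~\ref{lem:normal}, $P_{kc}(L)$ holds if and only if there is a nonempty set $Z$ of hidden keys, each of which has such an occurrence that is encrypted under no hidden key outside $Z$. A minimal element of $Z$ refutes any ordering. If there is no such $Z$, an ordering is obtained by repeatedly removing a key that violates this condition for the set of remaining hidden keys.
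\end{remark}

\subsection{Formulas and main results}

\begin{definition}
A \emph{formula} is built with $\wedge$ and $\vee$ from the literals
\[
T\Vdash u,\qquad T\nVdash u,\qquad u=v,\qquad u\neq v,\qquad P(L),
\]
where $T,L$ are finite sets of terms and $P$ is a cycle predicate. Orderings $\prec$ are part of the formula. A \emph{solution} is a ground substitution that makes the formula true, with $\Vdash$ read as $\vdash$. The \emph{observers} of the formula are the distinct sets that occur as $T$ in a literal $T\nVdash u$ or as $L$ in a literal $P(L)$.
\end{definition}

There is no condition on inclusions between the sets or on the occurrences of variables. We omit braces in left-hand sides.

\begin{example}
The formula
\[
s\Vdash x\ \wedge\ s\Vdash y\ \wedge\ x,y\Vdash s\ \wedge\ x\nVdash s\ \wedge\ y\nVdash s
\]
asks a party who knows only the name $s$ to split it into two shares. Its observers are $\{x\}$ and $\{y\}$. In the composed model, $y\mapsto\enc(s,s)$, $x\mapsto\enc(s,\enc(s,s))$ is a solution. Every solution contains an encryption, although the formula contains none.
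\end{example}

\begin{theorem}\label{thm:main}
The satisfiability of formulas is
\begin{enumerate}
\item NP-complete in the composed model;
\item NP-complete in the atomic model, for every fixed bound $m\ge1$ on the number of observers;
\item PSPACE-complete in the atomic model.
\end{enumerate}
In the first two cases, every satisfiable formula has a solution of polynomial size.
\end{theorem}

The key cycle problem has a single observer. It is therefore in NP without any of the hypotheses of~\cite{CCZ}. (Its hardness is recalled in Section~\ref{sec:np}.)

\begin{corollary}\label{cor:cycles}
In both models, and for each kind of cycle predicate $P$, it is NP-complete to decide, given an arbitrary finite set $C$ of constraints $T\Vdash u$ and an arbitrary finite set of terms $L$, whether $C$ and $P(L)$ have a common solution.
\end{corollary}

Formulas have two syntactic restrictions: cycle predicates are not negated, and there are no universal quantifiers. Unless $\mathrm{NP}=\mathrm{PSPACE}$, the first item of Theorem~\ref{thm:main} needs both.

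\begin{theorem}\label{thm:limits}
In both models, satisfiability is
\begin{enumerate}
\item PSPACE-hard if literals $\neg P_{kc}(L)$ are allowed;
\item undecidable for $\forall y_1\forall y_2\forall y_3\,\phi$, where $\phi$ is a formula with one further variable and with no cycle predicate.
\end{enumerate}
\end{theorem}

\section{Compressing solutions}\label{sec:compress}

Fix a formula $\phi$ with observers $T_1,\dots,T_m$. If it has none, we take $\emptyset$ as its only observer, so that $m\ge1$. Let $[m]=\{1,\dots,m\}$. Let $S$ be the least saturated set containing the terms of $\phi$, including those of its orderings. Its cardinality $n$ is linear in the size of $\phi$.

\subsection{Certificates}
We describe solutions by terms whose variables stand for tuples.

\begin{definition}
A \emph{graph} $(U,D)$ is a finite saturated set $U$, with no variable of sort $\Key$, together with a nonempty set $D(x)\subseteq U$ for each variable $x\in U$. We require that, for some linear order, all variables occurring in $D(x)$ are smaller than $x$.

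The \emph{rules of the graph} are the deduction rules whose principal term is in $U$ and, for each variable $x$, the composition $D(x)\vdash x$ and the decompositions $x\vdash d$ for $d\in D(x)$. The principal term of these additional rules is $x$.
\end{definition}

In a graph, closed sets, $\Der_D$, $\to$, $\sqsubseteq$ and $\Vis_D$ are defined from these rules as in Section~\ref{sec:messages}. The relation $\sub$ treats the elements of $D(x)$ as the arguments of $x$. Lemma~\ref{lem:normal} holds in a graph, with the same proof.

\begin{definition}
A \emph{certificate} for $\phi$ consists of a graph $(U,D)$, a substitution $\sigma$ with $S\sigma\subseteq U$, and a set $\hid(t)\subseteq[m]$ for each $t\in U$, such that:
\begin{itemize}
\item[(C1)] $\hid(t)\subseteq\hid(t_1)\cup\dots\cup\hid(t_r)$ for each rule $t_1,\dots,t_r\vdash t$ of the graph;
\item[(C2)] $i\notin\hid(t)$ for all $i\in[m]$ and $t\in T_i\sigma$;
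\item[(C3)] $\phi$ is true under the following reading. Equations and disequations are evaluated syntactically after applying $\sigma$. The literal $T\Vdash u$ means $u\sigma\in\Der_D(T\sigma)$, and $T_i\nVdash u$ means $i\in\hid(u\sigma)$. The literal $P(T_i)$ is evaluated on $T_i\sigma$ by Definition~\ref{def:cycles}, in the graph, with ``$t$ is hidden'' meaning $i\in\hid(t)$.
\end{itemize}
\end{definition}

Our certificates will have a special shape. Let $B$ be a finite saturated set, and let $E\subseteq B$ be such that no ciphertext of $B$ has its plaintext in $E$. The elements of $E$ are called \emph{seeds}. A \emph{layer} is a well-sorted context $\lambda=\enc(\square,k)$ or $\lambda=\enca(\square,k)$ whose encryption key $k$ and decryption key $\dk(\lambda)$ are in $B$. A \emph{token of height $j$} is a term $\lambda_j[\cdots\lambda_1[e]\cdots]$ with $e\in E$. Tokens of positive height are not in $B$, so the height is well defined.

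A certificate is \emph{layered over $(B,E)$} if $S\sigma\subseteq B\subseteq U$, and every term of $U\setminus B$ is a token $\lambda[c]$ of height at most $m$ that satisfies
\begin{equation}\label{eq:hid}
\hid(\lambda[c])=\hid(c)\setminus\hid(\dk(\lambda)).
\end{equation}
Equation~\eqref{eq:hid} implies (C1) for both rules with principal term $\lambda[c]$.

\begin{theorem}\label{thm:cert}
The following hold in both models.
\begin{enumerate}
\item (Correctness) If $\phi$ has a certificate with graph $(U,D)$, then it has a solution of size $O(|U|^3)$.
\item (Completeness) If $\phi$ has a solution, then it has a certificate that is layered over some $(B,E)$ with $|B|=O(mn)$.
\item (Size) This certificate can be chosen with $|U|=O(m^2n^2)$ in the composed model, and with $|U|\le(2|B|)^{m+1}$ in the atomic model.
\end{enumerate}
\end{theorem}

The three items are proved in Sections~\ref{sec:correct}, \ref{sec:complete} and~\ref{sec:size}.

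\subsection{Correctness}\label{sec:correct}
A \emph{tuple} of a nonempty finite set of terms is a term $\langle t_1,\langle\dots\langle t_r,t_0\rangle\dots\rangle\rangle$, where $r\ge1$ and $t_0,\dots,t_r$ list the set, possibly with repetitions.

\begin{lemma}\label{lem:realize}
For every graph $(U,D)$ there is a ground substitution $\omega$ of size $O(|U|^3)$, injective on $U$, such that each $x\omega$ is a tuple of $D(x)\omega$ and, for all $T\cup\{u\}\subseteq U$,
\[
T\omega\vdash u\omega\iff u\in\Der_D(T).
\]
\end{lemma}
\begin{proof}
Let $x_1<\dots<x_p$ be the variables and let $M=2|U|$. Define the length of the right spine by $\spn(\pair uv)=1+\spn(v)$, and $\spn(t)=0$ if $t$ is not a pair. By induction on $j$, choose for $x_j\omega$ a tuple of $D(x_j)\omega$ with $\spn(x_j\omega)=jM$. This is possible by repeating components, since $|D(x_j)|\le|U|$ and $\spn(d\omega)<|U|+(j-1)M$ for $d\in D(x_j)$. The size bound follows.

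For $t\in U$ we have $\spn(t)<M$ and $\spn(t\omega)=\spn(t)+jM$, where $x_j$ is the end of the right spine of $t$, and $j=0$ if this end is not a variable. Hence $t\omega=x_j\omega$ implies $t=x_j$. Injectivity follows by structural induction.

Each rule of the graph can be simulated after applying $\omega$, which gives the right-to-left implication. For the converse, let $K=\Der_D(T)$ and let $W$ be the closure of $K\omega$ under composition.

First, both components of a pair of $W$ are in $W$. This is clear if the pair was composed, or if it is $t\omega$ for a pair $t\in K$. If it is $x\omega$ with $x\in K$, its components are built by pairing from $D(x)\omega\subseteq K\omega$.

Second, if $t\in U$ and $t\omega\in W$, then $t\in K$. We use induction on $t\omega$. If $t$ is a variable, the first point gives $D(t)\omega\subseteq W$, so $D(t)\subseteq K$ and $t\in K$. Otherwise, either $t\omega\in K\omega$ and injectivity applies, or $t\omega$ was composed and the induction hypothesis applies to the arguments of $t$.

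Finally, consider a decomposition of a ciphertext or signature $v$, with premises in $W$. If $v$ was composed, the conclusion is in $W$. Otherwise $v=t\omega$ with $t\in K$, and $t$ is not a variable because $v$ is not a pair. If $t$ is a ciphertext, the second point gives $\dk(t)\in K$. In both cases the first argument of $t$ is in $K$, so the conclusion is in $W$. Thus $W$ is closed and contains $\Der(T\omega)$, and the second point concludes the proof.
\end{proof}

For a graph without variables, Lemma~\ref{lem:realize} is the usual \emph{locality} property: a deduction between terms of a finite saturated ground set can be carried out inside this set.

Now consider a certificate. We claim that $\sigma\omega$ satisfies every literal that is true in the sense of (C3). For equations, disequations and positive constraints, this is Lemma~\ref{lem:realize}. If $i\in\hid(t)$, then $t\notin\Der_D(T_i\sigma)$ by (C1) and (C2), so $T_i\sigma\omega\nvdash t\omega$. This deals with negative constraints and with the hidden terms in cycle predicates. Moreover, $\omega$ fixes the terms of the orderings, and maps each step $x\to d$ to a sequence of projections. It therefore preserves $\sqsubseteq$, $\sub$ and visibility, and maps the witnesses of a cycle predicate to witnesses. This proves the first item of Theorem~\ref{thm:cert}.

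\subsection{Completeness}\label{sec:complete}
Let $\theta$ be a solution of $\phi$. Let $Q=S\theta$, and let $G$ be the least saturated set containing $Q$. For $v\in G$ put
\[
\hid(v)=\{i\in[m]\mid T_i\theta\nvdash v\}.
\]
These sets satisfy (C1) for all deduction rules inside $G$. A term of $G$ is \emph{rigid} if it is a name of $Q$, or if it is $t\theta$ for a non-variable $t\in S$. It is \emph{soft} otherwise. All terms of $G\setminus Q$ are soft, and the arguments of a rigid term are in $Q$.

For $v\in Q$, define $\bar v$ by induction. If $v$ is soft, $\bar v$ is a new variable $z_v$. If $v$ is a name, $\bar v=v$. If $v=f(v_1,\dots,v_r)$ is rigid, $\bar v=f(\bar v_1,\dots,\bar v_r)$. This map is injective. Put $\hid(\bar v)=\hid(v)$ and $x\sigma=\overline{x\theta}$. Then $\sigma$ is well sorted and $t\sigma=\overline{t\theta}$ for all $t\in S$. The set $\bar Q=S\sigma$ is saturated.

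A ciphertext of $G$ is \emph{anchored} if it is $\enc(u,k)$ with $k\in Q$, or $\enca(u,k)$ with $\priv(k)$ rigid. Both keys of an anchored ciphertext are in $Q$. Rigid ciphertexts are anchored, since $S$ is saturated.

\subsubsection*{Seeds}
An \emph{alias} of $a\in Q$ is a new variable $y$ with $D(y)=\{\bar a\}$ and $\hid(y)=\hid(a)$. Let $*$ be an additional index. The set $E$ consists of the following terms, where $i$ ranges over $[m]$.
\[
\begin{array}{lll}
\text{seed}&\text{defined for}&\hid\\\hline
y_a,\text{ an alias of }a&a\in Q&\hid(a)\\
g_{i,a}&a\in Q\cup\{*\}&\emptyset\\
\priv(g_{i,a})&a\in Q\cup\{*\}&\{i\}\\
h_{i,a}&a=*,\text{ or }a\in Q\text{ with }i\in\hid(a)&\{i\}
\end{array}
\]
The terms $g_{i,*}$ and $h_{i,*}$ are fresh names of sort $\Key$. For $a\in Q$, each $g_{i,a}$ and each $h_{i,a}$ is $\enca(y,y)$, where $y$ is an alias of $a$ used for this term only, and we put $\hid(\priv(y))=[m]$. These terms play the role of independent hashes of $a$.

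Let $B$ consist of $\bar Q$, the seeds, and these terms $y$ and $\priv(y)$. It is saturated, has $O(mn)$ elements, and contains no ciphertext whose plaintext is a seed. We extend $\hid$ to tokens by~\eqref{eq:hid}. A token $c$ is \emph{open} if $\hid(c)=\emptyset$.

Let $H_{i,a}$ consist of $h_{i,a}$ and, if it is well sorted, the open token $\enc(h_{i,a},h_{i,a})$, called a \emph{loop}. For $a\in Q$ we also define a token $\ell_a$:
\begin{itemize}
\item in the atomic model, $\ell_a=y_a$;
\item in the composed model, $\ell_a$ is $y_a$ under all the layers $\enc(\square,h_{i,a})$, $i\in\hid(a)$. This token is open.
\end{itemize}

\subsubsection*{The translation}
We define a set of tokens $\pi(v)$ for each $v\in G$, and a set of tokens $\delta(v)$ for each soft $v$, by induction on $v$. Intuitively, $\delta(v)$ replaces the contents of $v$, and $\pi(v)$ is what $v$ passes to the soft terms above it. We put
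\[
\pi(v)=\begin{cases}
\{\ell_v\}\cup\{g_{i,v}\mid i\in[m]\}\cup\bigcup_{i\in\hid(v)}H_{i,v}&\text{if }v\in Q,\\
\delta(v)&\text{otherwise.}
\end{cases}
\]
For soft $v$, the set $\delta(v)$ consists of the following tokens.
\begin{itemize}
\item[(a)] For each argument $u$ of $v$, all $c\in\pi(u)$ with $\hid(c)\subseteq\hid(v)$.
\item[(b)] If $v$ is a name or $v=\priv(k)$: all $g_{i,*}$, and the elements of $H_{i,*}$ for $i\in\hid(v)$. If $v=\priv(k)$, also all $\priv(g_{i,a})$ with $i\in\hid(v)$ and $g_{i,a}\in\pi(k)$.
\item[(c)] If $v=f(u,k)$ is a ciphertext, first fix for each $i\in\hid(\dk(v))$ a layer
\[
\lambda_i=\begin{cases}
f(\square,\bar k)&\text{if $v$ is anchored,}\\
\enc(\square,h_{i,a})\text{ with }h_{i,a}\in\pi(k)&\text{if $v$ is not anchored and }f=\enc,\\
\enca(\square,g_{i,a})\text{ with }g_{i,a}\in\pi(k)&\text{if $v$ is not anchored and }f=\enca.
\end{cases}
\]
Then, for each $c\in\pi(u)$, take the token obtained by applying to $c$, in turn, the layers $\lambda_i$ with $i\in\hid(c)\setminus\hid(v)$.
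\item[(d)] If $v=f(u,k)$ is an anchored ciphertext: the open tokens $f(g_{1,a},\bar k)$ with $g_{1,a}\in\pi(u)$.
\end{itemize}
Loops and clause (d) serve only to preserve strict cycles and ordering violations.

\begin{lemma}\label{lem:inv}
The translation is well defined. Moreover, if $X$ is $\pi(v)$ or $\delta(v)$, then:
\begin{enumerate}
\item each $c\in X$ satisfies $\hid(c)\subseteq\hid(v)$ and has height at most $m-|\hid(c)|$;
\item for each $i\in\hid(v)$, there is $a$ with $H_{i,a}\subseteq X$;
\item for each $i\in[m]$, there is $a$ with $g_{i,a}\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $v$. The claims are immediate for $\pi(v)$ when $v\in Q$, so consider $\delta(v)$.

The layers of (c) exist by items 2 and 3 for $k$. They are well sorted in the atomic model: if $f=\enc$, then $k$ is a name of sort $\Key$, and either $\bar k=k$, or $k\notin Q$ and $a=*$. For $c\in\pi(u)$ we have
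\[
\hid(c)\setminus\hid(v)\subseteq\hid(u)\setminus\hid(v)\subseteq\hid(\dk(v)),
\]
so all the layers that are needed have been fixed.

In each case $i\in\hid(\dk(\lambda_i))$. By~\eqref{eq:hid}, the layers applied to $c$ remove all of $\hid(c)\setminus\hid(v)$ from $\hid(c)$, and their number is the cardinality of this set. This gives item 1 for (c). It is clear for the other clauses.

If $v$ is a name or a private key, items 2 and 3 follow from (b). Otherwise $v$ can be composed from its arguments, so each $i\in\hid(v)$ is in $\hid(u)$ for some argument $u$. Clause (a) then copies a set $H_{i,a}\subseteq\pi(u)$ into $\delta(v)$. It also copies all open tokens, which gives item 3.
\end{proof}

Put $D(z_v)=\delta(v)$ for soft $v\in Q$. Let $U$ consist of $B$ and the subterms of the tokens of all the sets $\pi(v)$ and $\delta(v)$. Each variable occurring in $\delta(v)$ is $z_a$ or an alias of $a$, for a proper subterm $a$ of $v$. Order the variables by the size of $a$, with $z_a$ before the aliases of $a$. This shows that $(U,D)$ is a graph.

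Condition (C2) holds by definition. We check (C1) according to the principal term of the rule.
\begin{itemize}
\item For $\bar v$ with $v$ rigid, the rule is the image of a rule inside $G$.
\item For $z_v$, Lemma~\ref{lem:inv} gives $\hid(z_v)=\bigcup_{c\in\delta(v)}\hid(c)$.
\item For an alias $y$ of $a$, we have $\hid(y)=\hid(\bar a)$.
\item For a seed $e=\enca(y,y)$, we have $\hid(e)\subseteq\hid(y)\subseteq\hid(\priv(y))$.
\item For a token of positive height, we use~\eqref{eq:hid}.
\end{itemize}
It remains to prove (C3).

\subsubsection*{Preservation of deductions}
Let $N(v)=\{\bar v\}$ for $v\in Q$, and $N(v)=\delta(v)$ for $v\in G\setminus Q$. We extend $N$ to sets by union. In the graph, $N(v)$ and $\pi(v)$ are deducible from each other. Indeed, for $v\in Q$, the term $\bar v$ yields all aliases of $v$, from which $\pi(v)$ is composed. Conversely, $\pi(v)$ contains $\ell_v$ and the keys of its layers, so it yields $y_v$ and then $\bar v$. For soft $v$, the sets $N(v)$ and $\delta(v)$ are also deducible from each other.

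\begin{lemma}\label{lem:step}
Let $v\to u$ in $G$. Let $K\subseteq U$ be a closed set that contains $N(v)$, and also $N(\dk(v))$ if $v$ is a ciphertext. Then $N(u)\subseteq\Vis_D(N(v),K)$.
\end{lemma}
\begin{proof}
Let $V=\Vis_D(N(v),K)$, so that $V\subseteq K$. If $v$ is rigid, the step $\bar v\to\bar u$ proves the claim. Assume that $v$ is soft. Then $\delta(v)\subseteq V$, and we show that $\pi(u)\subseteq V$.

If $v$ is not a ciphertext, then $\hid(u)\subseteq\hid(v)$, so $\pi(u)\subseteq\delta(v)$ by (a) and Lemma~\ref{lem:inv}. If $v=f(u,k)$ is a ciphertext, it suffices by (c) to check that each $\dk(\lambda_i)$ is in $K$. When $v$ is anchored, this key is $\overline{\dk(v)}$. When $v$ is not anchored and $f=\enc$, it belongs to $\pi(k)$, and $k=\dk(v)$. In the last case, $\dk(v)=\priv(k)$ is soft, and the key $\priv(g_{i,a})$ belongs to $\delta(\priv(k))$ by (b).

This proves the lemma if $u\notin Q$. If $u\in Q$, then $\ell_u\in V$ and the keys of its layers are in $\pi(u)\subseteq K$. Hence $y_u$ and $\bar u$ are in $V$.
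\end{proof}

\begin{lemma}\label{lem:sim}
Let $L\subseteq T\subseteq G$ and $K=\Der_D(N(T))$. Then
\[
N(\Der(T)\cap G)\subseteq K\qquad\text{and}\qquad N(\Vis(L,\Der(T)))\subseteq\Vis_D(N(L),K).
\]
\end{lemma}
\begin{proof}
By locality, we may prove the first inclusion by induction on a deduction inside $G$. Decompositions are covered by Lemma~\ref{lem:step}. The composition of a rigid term is mapped to a composition. Consider the composition of a soft term $v=f(u,k)$. By induction, $K$ contains $\pi(u)$ and $\pi(k)$, and it contains $\bar k$ if $k\in Q$. Clause (b) does not apply to $v$, and the tokens of (a), (c) and (d) are composed from these terms. Thus $\delta(v)\subseteq K$, and $N(v)\subseteq K$.

The second inclusion follows from the first by applying Lemma~\ref{lem:step} along a path.
\end{proof}

\subsubsection*{Preservation of encryptions}

\begin{lemma}\label{lem:occ}
Let $\rho\in\{\sqsubseteq,\sub\}$, $t\in Q$ and $u\mathrel\rho t$. If $u\in Q$, then $\bar u\mathrel\rho\bar t$ in the graph. If $u$ is soft, then $c\mathrel\rho\bar t$ for every open $c\in\delta(u)$.
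\end{lemma}
\begin{proof}
For soft $u\in Q$, the second claim follows from the first. We use induction on a path from $t$ to $u$; the empty path is trivial. Let $v$ precede $u$ on the path. If $v$ is rigid, then $u\in Q$ and $\bar u$ is the corresponding argument of $\bar v$. If $v$ is soft, each open $c\in\pi(u)$ is in $\delta(v)$ by (a), so $c\mathrel\rho\bar t$. For $u\notin Q$ this is the claim. For $u\in Q$, take $c=g_{1,u}$ and note that $\bar u\sqsubseteq g_{1,u}$.
\end{proof}

\begin{lemma}\label{lem:edge}
If $k$ encrypts $k'\in Q$ in $T_i\theta$ by means of an anchored ciphertext, then $\bar k$ encrypts $\overline{k'}$ in $T_i\sigma$.
\end{lemma}
\begin{proof}
Let $c=f(u,p)$ be this ciphertext, so that $k'\mathrel\rho u$ and $c\mathrel\rho t$ for some $t\in T_i\theta$. If $c$ is rigid, Lemma~\ref{lem:occ} gives $\bar c\mathrel\rho\bar t$ and $\overline{k'}\mathrel\rho\bar u$.

If $c$ is soft, let $a$ be the first term of $Q$ on the path from $u$ to $k'$. By (a), the open token $g_{1,a}$ belongs to $\pi(u)$. By (d) and Lemma~\ref{lem:occ}, we have $f(g_{1,a},\bar p)\mathrel\rho\bar t$ and $\overline{k'}\mathrel\rho\bar a\sqsubseteq g_{1,a}$. The decryption key of $f(g_{1,a},\bar p)$ is $\bar k$.
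\end{proof}

We now show that each literal satisfied by $\theta$ is true in the sense of (C3).

\begin{description}
\item[Equations, disequations and negative constraints.] These follow from the injectivity of $v\mapsto\bar v$ and from the definition of $\hid$.

\item[Positive constraints.] Apply Lemma~\ref{lem:sim}, noting that $N(T\theta)=T\sigma$.

\item[Key cycles.] Let $Z$ witness $P_{kc}(T_i\theta)$. Its elements are subterms of $T_i\theta$, so $Z\subseteq G$. Lemma~\ref{lem:sim}, with $L=T_i\theta$ and $T=L\cup Z$, gives
\[
N(Z)\subseteq\Vis_D\bigl(T_i\sigma,\Der_D(T_i\sigma\cup N(Z))\bigr).
\]
Since $Z$ contains a hidden term, $N(Z)$ contains a term $t$ with $i\in\hid(t)$. If the hidden term is not in $Q$, this uses item 2 of Lemma~\ref{lem:inv}.

\item[Strict key cycles.] Consider a cycle of hidden terms in $T_i\theta$. If all its ciphertexts are anchored, then all its keys are in $Q$, and Lemma~\ref{lem:edge} maps it to a cycle of the same length. Otherwise, let $d$ be the decryption key of one of its ciphertexts that is not anchored. Then $d$ is soft and $i\in\hid(d)$. Also $d\mathrel\rho t$ for some $t\in T_i\theta$, because $d$ is encrypted by the previous key of the cycle.

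The set $\delta(d)$ contains a loop $\enc(h_{i,a},h_{i,a})$. In the composed model this follows from Lemma~\ref{lem:inv}. In the atomic model, $d$ is a name or a private key, and it follows from (b). By Lemma~\ref{lem:occ}, $h_{i,a}$ encrypts itself in $T_i\sigma$, and $i\in\hid(h_{i,a})$.

\item[Ordering violations.] If $k'=k$, we have a cycle of length one, and the previous case yields a cycle of length one. If $k'\prec k$, both keys are ground terms of $S$. They are therefore rigid and fixed by $v\mapsto\bar v$. The ciphertext is then anchored, and Lemma~\ref{lem:edge} applies.
\end{description}

Since $\phi$ is a monotone combination of its literals, (C3) holds. The certificate is layered by Lemma~\ref{lem:inv}. This proves the second item of Theorem~\ref{thm:cert}.

\subsection{Size}\label{sec:size}
There are at most $2|B|$ layers. Hence every layered certificate satisfies
\[
|U|\le|B|\sum_{j=0}^m(2|B|)^j\le(2|B|)^{m+1}.
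\]

In the composed model, each token of a set $\pi(v)$ or $\delta(v)$ is of one of three kinds: an open token $\ell_a$, a seed $e$ with $|\hid(e)|\le1$, or an open token of height one. This follows by induction. Clause (c) leaves open tokens unchanged. It either leaves a seed with $|\hid(e)|=1$ unchanged, or adds one layer that makes it open. The other clauses are immediate. The tokens $\ell_a$ contribute at most $mn$ subterms outside $B$, and there are at most $2|B|^2$ tokens of height one. Thus $|U|=O(m^2n^2)$, which completes the proof of Theorem~\ref{thm:cert}.

\subsection{NP-completeness}\label{sec:np}
In the first two cases of Theorem~\ref{thm:main}, a satisfiable formula has a certificate, and hence a solution, of polynomial size. We guess the certificate, and a set $Z$ for each literal $P_{kc}(L)$ that is to be true. Conditions (C1)--(C3) are then checked in polynomial time, by computing closures and paths in the graph.

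NP-hardness is known~\cite{RT03,CCZ}; we give a short proof that covers both models. Let $k$ be a name of sort $\Key$, and let $T$ consist of the terms $\enc(\pair ab,k)$, where $a\ne b$ range over three other names. Since $T\nvdash k$, the only deducible ciphertexts $\enc(t,k)$ are those of $T$. So the constraints $T\Vdash\enc(\pair{x_u}{x_v},k)$, for the edges $uv$ of an undirected graph, have a solution exactly when this graph is 3-colourable. We may add the literal $P(\{\enc(k,k)\})$, which is true for every cycle predicate. This proves the first two items of Theorem~\ref{thm:main}, and Corollary~\ref{cor:cycles}.

\section{A polynomial space procedure for atomic keys}\label{sec:pspace}

In the atomic model, the sets $D(x)$ may be exponentially large. We guess the rest of the certificate and take the largest possible sets $D(x)$.

Throughout this section, $U$ consists of $B$ and \emph{all} tokens of height at most $m$. Adding the missing tokens to a layered certificate, with $\hid$ given by~\eqref{eq:hid}, preserves (C1)--(C3). We view $U$ as a forest with set of roots $B$, in which the parent of $\lambda[c]\in U\setminus B$ is $c$. This forest has height at most $m$ and degree at most $2|B|$, so each node has a description of polynomial size. All variables and all keys of ciphertexts of $U$ belong to $B$.

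\subsection{Deductions between roots}
For $A\subseteq B$, define two subsets of $U$, the terms \emph{extracted} and \emph{obtained} from $A$.
\begin{itemize}
\item $\Ext_A$ is the least set that contains $A$, contains $D(x)$ for each variable $x\in A$, and contains $c$ whenever it contains a child $\lambda[c]$ with $\dk(\lambda)\in A$.
\item $\Obt_A$ is the least set that contains $\Ext_A$, and contains a child $\lambda[c]$ whenever it contains $c$ and the encryption key of $\lambda$ is in $A$.
\end{itemize}
Both sets are monotone in $D$. A term $b\in B$ \emph{follows from $A$} if one of these conditions holds:
\begin{itemize}
\item[(F1)] $b$ is the conclusion of a rule with premises in $A$ and with a non-variable principal term in $B$;
\item[(F2)] $b\in\Ext_A$;
\item[(F3)] $b$ is a variable and $D(b)\subseteq\Obt_A$.
\end{itemize}

\begin{lemma}\label{lem:stages}
Let $T\subseteq B$. Start from $A=T$ and, as long as possible, add to $A$ a new term that follows from $A$. The final set is $\Der_D(T)\cap B$.
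\end{lemma}
\begin{proof}
Only deducible terms are added. For the final set $A$, we have $\Obt_A\cap B=\Ext_A\cap B=A$ by (F2), since children are not in $B$. It thus suffices to show that $\Obt_A$ is closed.

Rules with a non-variable principal term in $B$ involve only terms of $B$, and are covered by (F1). Decompositions of variables are covered by the definition of $\Ext_A$, and their compositions by (F3). The composition of a child is covered by the definition of $\Obt_A$. Finally, let $\lambda[c]\in\Obt_A$ be a child with $\dk(\lambda)\in A$. Either $\lambda[c]\in\Ext_A$, and then $c\in\Ext_A$, or $\lambda[c]$ was added because $c\in\Obt_A$.
\end{proof}

\begin{lemma}\label{lem:kcB}
Assume (C1) and (C2), in the atomic model. Then $P_{kc}(T_i)$ is true in the sense of (C3) if and only if some $Z\subseteq B$ contains a term $t$ with $i\in\hid(t)$ and satisfies $Z\subseteq\Vis_D(T_i\sigma,Z)$.
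\end{lemma}
\begin{proof}
Such a set is clearly a witness. Conversely, let $Z_0$ be a witness. Put $K=\Der_D(T_i\sigma\cup Z_0)$, $V=\Vis_D(T_i\sigma,K)$ and $Z=V\cap B$. Decryption keys are names or private keys, so by Lemma~\ref{lem:normal} those that are in $K$ are in $Z$. Hence $Z\subseteq V\subseteq\Vis_D(T_i\sigma,Z)$. If $i\notin\hid(t)$ for all $t\in Z$, then by (C1) and (C2) the same holds for all $t\in V$. This contradicts $Z_0\subseteq V$.
\end{proof}

\subsection{The largest certificate}
A \emph{plan} consists of $B$, $E$, a substitution $\sigma$ with $S\sigma\subseteq B$, the values of $\hid$ on $B$, a linear order on the variables of $B$, and a list $\mathcal A$ of pairs $(x,A)$, where $x\in B$ is a variable and $A\subseteq B$. It determines $U$ and the values of $\hid$ on $U$.

Write $\mathit{ok}(x,c)$ if $\hid(c)\subseteq\hid(x)$ and all variables of $c$ are smaller than $x$. A family $D$ of possibly empty subsets of $U$ is \emph{admissible} if, for each variable $x$,
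\begin{equation}\label{eq:adm}
D(x)\subseteq\{c\in U\mid \mathit{ok}(x,c),\text{ and }c\in\Obt_A\text{ for all }(x,A)\in\mathcal A\}.
\end{equation}
The right-hand side is monotone in $D$. So there is a largest admissible family $D^*$, and it is the greatest family for which~\eqref{eq:adm} is an equality.

\begin{lemma}\label{lem:plan}
If $\phi$ is satisfiable, there is a plan of polynomial size such that $(U,D^*)$, $\sigma$ and $\hid$ form a certificate.
\end{lemma}
\begin{proof}
Take the layered certificate of Theorem~\ref{thm:cert}, with family $D$. For each positive constraint of $\phi$, run the process of Lemma~\ref{lem:stages}, and put $(x,A)$ in $\mathcal A$ whenever (F3) adds $x$ to $A$. Each run has at most $|B|$ steps. The family $D$ is admissible for the resulting plan, so $D(x)\subseteq D^*(x)$ for all $x$.

The sets $D^*(x)$ are therefore nonempty, and they respect the order on variables. For $D^*$, condition (C1) holds for the decompositions of $x$ by the definition of $\mathit{ok}$, and for its composition because $D(x)\subseteq D^*(x)$. The other instances of (C1), and (C2), do not involve $D$.

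The recorded runs remain valid for $D^*$: steps (F1) do not involve $D$, steps (F2) are monotone in $D$, and steps (F3) are guaranteed by~\eqref{eq:adm}. So positive constraints remain true. Cycle predicates remain true because all paths are preserved; for $P_{kc}$ we use Lemma~\ref{lem:kcB}. The other literals do not involve $D$.
\end{proof}

\begin{lemma}\label{lem:member}
Given a plan, $x$ and $c$, one can decide in polynomial space whether $c\in D^*(x)$.
\end{lemma}
\begin{proof}
Attach to each node $c\in U$ Boolean unknowns $\mathit{in}_x(c)$, $\mathit{ext}_A(c)$ and $\mathit{obt}_A(c)$, for the variables $x$ and the sets $A$ occurring in $\mathcal A$. Consider the monotone equations
\begin{align*}
\mathit{in}_x(c)&=\mathit{ok}(x,c)\wedge\bigwedge_{(x,A)\in\mathcal A}\mathit{obt}_A(c),\\
\mathit{ext}_A(c)&=[c\in A]\vee\bigvee_{x\in A}\mathit{in}_x(c)\vee
\bigvee_{\substack{\lambda[c]\text{ child of }c\\ \dk(\lambda)\in A}}\mathit{ext}_A(\lambda[c]),\\
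\mathit{obt}_A(c)&=\mathit{ext}_A(c)\vee\mathit{obt}_A(c^-).
\end{align*}
The last disjunct is present only if $c$ has a parent $c^-$ and the encryption key of $c$ is in $A$. Since the forest is finite, the unknowns $\mathit{in}_x$ determine the others, which then describe $\Ext_A$ and $\Obt_A$. Hence the greatest solution describes $D^*$.

Each node has polynomially many unknowns, and its equations mention only itself, its parent and its children. Given values $\beta$ at the parent of $c$ (none if $c$ is a root), let $\Phi_c(\beta)$ be the values at $c$ in the greatest solution of the equations of the subtree of $c$. The map $\Phi_c$ is monotone.

By Beki\'c's principle~\cite{Bekic}, the greatest solution of a monotone system can be found by solving for one block of unknowns in terms of the others and substituting. The subtrees of the children of $c$ interact only through $c$. So $\Phi_c(\beta)$ is the greatest fixed point of the following monotone map: given values $\alpha$ at $c$, compute $\Phi_{c'}(\alpha)$ for each child $c'$, and evaluate the right-hand sides of the equations of $c$.

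We compute this fixed point by iteration from the all-true vector, with recursive calls for the children. The recursion has depth at most $m+1$, and each call stores polynomially many bits. The values at any given node are obtained by applying the maps $\Phi$ along the branch that leads to it.
\end{proof}

\subsection{Decision result}

\begin{proposition}\label{prop:pspace}
In the atomic model, the satisfiability of formulas is in PSPACE.
\end{proposition}
\begin{proof}
Guess a plan of polynomial size and check that $D^*$ yields a certificate. This is correct by Theorem~\ref{thm:cert} and complete by Lemma~\ref{lem:plan}. The checks call the procedure of Lemma~\ref{lem:member} and never store $D^*$.

Nonemptiness of the sets $D^*(x)$, (C1) and (C2) are checked by enumerating $U$. Membership in $\Ext_A$ and in $\Obt_A$ is decided by enumerating descendants and ancestors. Positive constraints can thus be checked with Lemma~\ref{lem:stages}. For a cycle predicate, we guess the keys involved, which are in $B$, or the set $Z$ of Lemma~\ref{lem:kcB}. We then guess the required paths one node at a time. The remaining literals are read from the plan. All this takes nondeterministic polynomial space, and $\mathrm{NPSPACE}=\mathrm{PSPACE}$~\cite{Savitch}.
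\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{PSPACE-hardness}
One reduction gives both PSPACE lower bounds. Let $\Psi$ be a closed quantified Boolean formula, whose variables $p_1,\dots,p_r$ are quantified in this order and whose matrix is a conjunction of clauses. Deciding whether $\Psi$ is true is PSPACE-complete~\cite{SM73}.

Take names $s$ and $e$, and a name $a_l$ for each propositional literal $l$, none of them of sort $\Key$. For a set $J$ of propositional literals, let
\[
A_J=\{e\}\cup\{a_l\mid l\text{ is any propositional literal}\}\cup\{\priv(a_l)\mid l\in J\}.
\]
We use variables $y_0,\dots,y_r$, and variables $x_{p_j},x_{\neg p_j}$ for each existential $p_j$. For a clause $\gamma$, let $\gamma^c$ be the set of propositional literals that are not in $\gamma$, and let $L_\gamma=A_{\gamma^c}\cup\{y_r\}$. Let $\phi_\Psi$ be the conjunction of the following constraints, where $l$ ranges over $\{p_j,\neg p_j\}$:
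\[
\begin{array}{ll}
A_\emptyset,s\Vdash z&\text{for each variable }z,\\
y_0\Vdash s,&\\
A_{\{l\}},y_j\Vdash y_{j-1}&\text{for each universal }p_j,\\
x_{p_j},x_{\neg p_j}\Vdash y_{j-1}\quad\text{and}\quad A_{\{l\}},y_j\Vdash x_l\qquad&\text{for each existential }p_j,\\
L_\gamma\nVdash s&\text{for each clause }\gamma.
\end{array}
\]
Let $\phi'_\Psi=\phi_\Psi\wedge\bigwedge_\gamma\neg P_{kc}(L_\gamma)$.

\begin{proposition}\label{prop:hard}
In the atomic model, $\phi_\Psi$ is satisfiable if and only if $\Psi$ is true. The same holds for $\phi'_\Psi$ in both models.
\end{proposition}
\begin{proof}
Assume that $\Psi$ is true, and fix a winning strategy for the existential player. For a play $w=l_1\cdots l_j$, let $t_w$ be $s$ encrypted with $\enca$ under $a_{l_1},\dots,a_{l_j}$ in turn. Let $y_j\theta$ be a tuple of $e$ and the terms $t_w$ such that $w$ has length $j$ and follows the strategy. Let $x_l\theta$ be a tuple of $e$ and the terms $t_w$ such that $wl$ is a play that follows the strategy. All positive constraints hold.

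Let $L=L_\gamma\theta$, and let $Z\subseteq\Vis(L,\Der(L\cup Z))$. By Lemma~\ref{lem:normal}, the private keys of $\Der(L\cup Z)$ are subterms of $L$, so they are those of $A_{\gamma^c}$. All ciphertexts in $L$ are asymmetric. Therefore
\[
\Vis(L,\Der(L\cup Z))=\Vis(L,A_{\gamma^c})\subseteq\Der(L),
\]
and $P_{kc}(L)$ fails. Each complete play that follows the strategy contains a literal of $\gamma$, so $s\notin\Vis(L,A_{\gamma^c})$. Lemma~\ref{lem:normal} with $Z=\emptyset$ gives $L\nvdash s$. Thus $\theta$ satisfies $\phi'_\Psi$ in both models.

Conversely, let $\theta$ satisfy $\phi_\Psi$. The set $K_J=\Der(A_J\cup\{s\})$ contains the values of all variables. Say that a term $t$ \emph{leaks at $J$} if $s\in\Vis(\{t\},K_J)$. This is monotone in $J$. We claim that, for every set $X$ of variables,
\begin{equation}\label{eq:leak}
\text{if $A_J\cup X\theta\vdash t$ and $t$ leaks at $J$, then some term of $X\theta$ leaks at $J$.}
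\end{equation}
Indeed, $\Der(A_J\cup X\theta)\subseteq K_J$, so by Lemma~\ref{lem:normal} the term $t$ is composed from terms of $V=\Vis(A_J\cup X\theta,K_J)$. A path from $t$ to the name $s$ must meet one of these terms, so $s\in V$. Since $s$ does not occur in $A_J$, the claim follows.

The existential player can now ensure that $y_j\theta$ leaks at the set $J_j$ of the first $j$ literals played. For $j=0$, this follows from $y_0\Vdash s$ and~\eqref{eq:leak}. If $p_j$ is universal, apply~\eqref{eq:leak} to the constraint for the literal chosen by the opponent. If $p_j$ is existential, then by~\eqref{eq:leak} some $x_l\theta$ with $l\in\{p_j,\neg p_j\}$ leaks at $J_{j-1}$. She plays $l$, and we apply~\eqref{eq:leak} to $A_{\{l\}},y_j\Vdash x_l$.

Suppose that a final assignment $J=J_r$ falsifies a clause $\gamma$. Then $J\subseteq\gamma^c$, so for $L=L_\gamma\theta$ we have $s\in\Vis(L,\Der(L\cup\{s\}))$. Since $L\nvdash s$, the set $\{s\}$ witnesses $P_{kc}(L)$. This is impossible if $\theta$ satisfies $\phi'_\Psi$.

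In the atomic model, $\phi_\Psi$ alone gives a contradiction. The term $y_r\theta$ is composed from $A_\emptyset\cup\{s\}$, which has no name of sort $\Key$, so it contains no symmetric encryption. The keys used on the path from $y_r\theta$ to $s$ are thus private keys of $K_J$, and they belong to $A_J\subseteq L$. Hence $L\vdash s$, which is excluded. In both cases the strategy is winning and $\Psi$ is true.
\end{proof}

Propositions~\ref{prop:pspace} and~\ref{prop:hard} prove the third item of Theorem~\ref{thm:main} and the first item of Theorem~\ref{thm:limits}.

\subsection{Undecidability}
We store a whole computation in one term, as is usual for first-order theories of terms~\cite{Treinen}. It is undecidable whether a deterministic two-counter machine halts when started with empty counters~\cite{Minsky}.

Take a name for each state, a name $e$, and a name $k$ of sort $\Key$. Represent $0$ by $e$, and the successor of $t$ by $t^+=\pair et$. A configuration with state $q$, counters $a,b$ and clock $t$ is represented by
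\[
[q,a,b,t]=\enc(\pair q{\pair a{\pair bt}},k).
\]
Each instruction gives one or two rules $l\Rightarrow r$ that advance the clock. For the first counter, an increment and the two branches of a test have the forms
\begin{align*}
[q,y_1,y_2,y_3]&\Rightarrow[q',y_1^+,y_2,y_3^+],\\
[q,e,y_2,y_3]&\Rightarrow[q',e,y_2,y_3^+],\\
[q,y_1^+,y_2,y_3]&\Rightarrow[q'',y_1,y_2,y_3^+].
\end{align*}
The second counter is symmetric, and the halting state has no rule. With $q_0$ the initial state, consider
\[
\forall y_1\forall y_2\forall y_3\ \Bigl(x\nVdash k\ \wedge\ x\Vdash[q_0,e,e,e]\ \wedge\bigwedge_{l\Rightarrow r}(x\nVdash l\ \vee\ x\Vdash r)\Bigr).
\]
If the machine halts, take for $x$ a tuple of the configurations of its run. By Lemma~\ref{lem:normal}, $k$ is not deducible, and these configurations are the only deducible terms $\enc(t,k)$. So the formula holds.

Conversely, the value of $x$ in a solution yields every configuration of the run. Since it does not yield $k$, Lemma~\ref{lem:normal} shows that all these configurations are among its subterms. Their clocks are distinct, so the run is finite. This completes the proof of Theorem~\ref{thm:limits}.

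\section{Conclusions}\label{sec:conclusion}
The NP bound of~\cite{CCZ} for key cycles does not depend on monotonicity, origination, or the restriction to atomic symmetric keys. With composed keys, it extends to all Boolean combinations of deducibility constraints. With atomic symmetric keys, the same extension is PSPACE-complete.

Two questions remain open. For formulas with negated cycle predicates we have proved only a lower bound, and we do not know whether they are decidable. Our translation merges keys and may create cycles, so it does not apply to them. We have also worked only in the free Dolev--Yao algebra. An extension to all subterm theories is ruled out by~\cite{ACRTgen}, but specific operators such as a set constructor or exclusive or may still be within reach.

\end{document}
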